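\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\title[Class groups with a dominant cyclic factor]{On the Characterization Problem for Class Groups with a Dominant Cyclic Factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a Krull domain with finite class group $G$ and a prime divisor in each class. A standing conjecture says that its system of length sets determines $G$ as soon as $\mathsf D(G)\ge4$. We prove the conjecture for every group $G\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$, where $1<n_1\mid\cdots\mid n_r$, such that $n_r/n_{r-1}\ge(\log_2|G|)^{Cr}$. Here $C$ is an absolute constant, and nothing else is assumed about the $n_i$ or about the Davenport constant. Consequently, for every $r$, the conjecture holds for almost all groups of rank at most $r$, ordered by exponent. The main tool is a family of length sets whose realizations give rise to characters of the class group.
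\end{abstract}

\maketitle

\section{Introduction and main results}\label{s1}

How much of the class group of a number field can be read off from the factorizations of its integers? Carlitz \cite{Ca} gave the first answer: some integer has two factorizations of different lengths precisely when the class number exceeds two. Since then the question has been pursued for Krull monoids and Krull domains in general. We refer to \cite{GHK,GZ20} for the resulting theory.

For an element $a$ of an atomic monoid $H$, let $\mathsf L(a)$ be the set of all $k$ such that $a$ is a product of $k$ atoms, and let $\mathcal L(H)$ be the family of all these length sets. Suppose that $H$ is a Krull monoid with class group $G$ and a prime divisor in each class, for instance the monoid of nonzero integers of a number field. Then $\mathcal L(H)$ coincides with the system $\mathcal L(G)$ of the monoid of zero-sum sequences over $G$ \cite[Theorem 3.4.10]{GHK}. The Characterization Problem asks whether
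\[
 \mathcal L(G)=\mathcal L(G')\quad\Longrightarrow\quad G\cong G'
\]
for every finite abelian group $G$ whose Davenport constant $\mathsf D(G)$ is at least four. The answer is conjectured to be affirmative.

The cases of cyclic groups and elementary $2$-groups are classical \cite[Theorem 7.3.3]{GHK}. Groups of rank two were handled by Schmid \cite{Sc} and by Geroldinger and Schmid \cite{GS19}, who also treated $C_2^r\oplus C_4$ \cite{GS20}. After the work in \cite{GZ17,Zh18a,Zh18b}, Zhong \cite{Zh26} recently completed the case of homocyclic groups $C_n^r$. His proof compares refined elasticities and cross numbers, and he asks for results beyond homocyclic groups \cite[Section 7]{Zh26}. Each of the families above depends on at most two parameters. In our main result all invariant factors but the last are arbitrary.

\begin{theorem}\label{t1}
There is an absolute constant $C$ with the following property. Let $G\cong C_{n_1}\oplus\cdots\oplus C_{n_r}$, where $r\ge2$ and $1<n_1\mid\cdots\mid n_r$, and suppose that
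\[
 n_r/n_{r-1}\ge(\log_2|G|)^{Cr}.
\]
If $G'$ is an abelian group with $\mathcal L(G')=\mathcal L(G)$, then $G'\cong G$.
\end{theorem}

Thus, for fixed $r$ and $\epsilon>0$, all but finitely many groups of rank $r$ with $n_{r-1}\le n_r^{1-\epsilon}$ are characterized by their length sets. The value of $\mathsf D(G)$ is not needed, and it may exceed $1+\sum(n_i-1)$. The hypothesis holds for most groups of any given rank, in the following sense.

\begin{corollary}\label{c1}
Fix $r\ge2$. Among the finite abelian groups of rank at most $r$ and exponent at most $x$, the proportion of those not characterized by their system of length sets is $O_r(\log\log x/\log x)$.
\end{corollary}

Theorem \ref{t1} does not cover groups whose two largest invariant factors are close to each other. It therefore complements the theorem of \cite{Zh26}, and the general problem remains open. It is deduced from a second main result (Theorem \ref{t2}), which concerns inclusions. Roughly speaking, if $n$ is large and $\mathcal L(K\oplus C_n)\subset\mathcal L(K'\oplus C_n)$, then the invariant factors of $K$ cannot be lexicographically larger than those of $K'$.

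As in \cite{Sc,GS19}, we use length sets with difference $n-2$, which force a pair $\{g,-g\}$ of elements of order $n$ to occur. We attach to each cyclic factor of $K$ its own multiple of $g$, and these multiples can be recovered from the factorization lengths. A realization of the resulting sets over $K'\oplus C_n$ then yields characters of a subgroup of $K'$, whose orders we determine one at a time.

Section \ref{s2} contains the notation and the results we quote. In Section \ref{s3} we determine the exponent of $G'$ and bound its rank. Theorem \ref{t2} is stated in Section \ref{s4} and proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} contains the proofs of Theorem \ref{t1} and Corollary \ref{c1}, and Section \ref{s7} lists open questions.

\section{Preliminaries on zero-sum sequences and length sets}\label{s2}

Our terminology follows \cite{GHK}. For $a,b\in\mathbb Z$, we write $[a,b]=\{k\in\mathbb Z:a\le k\le b\}$. Let $G$ be an additive finite abelian group, with rank $\mathsf r(G)$ and exponent $\exp(G)$. We list its invariant factors in \emph{decreasing} order as $N_1(G),N_2(G),\ldots$, with $N_j(G)=1$ for $j>\mathsf r(G)$. A subquotient of $G$ with $j$ generators has order at most $N_1(G)\cdots N_j(G)$. An element of order $\exp(G)$ generates a direct summand.

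A sequence $S$ over $G$ is a finite multiset of elements of $G$, written multiplicatively. We denote its length, sum and support by $|S|$, $\sigma(S)$ and $\supp(S)$, and the multiplicity of $g$ in $S$ by $\mathsf v_g(S)$. When a sequence is partitioned, equal terms are distinguished by their positions. The sequences with sum zero form a monoid, whose atoms are the minimal zero-sum sequences. The largest length of an atom is $\mathsf D(G)$. For a zero-sum sequence $B$, let $\mathsf L(B)$ be its length set, so that $\mathcal L(G)$ consists of all the sets $\mathsf L(B)$. The \emph{defect} of a factorization of $B$ into $k$ atoms is $\max\mathsf L(B)-k$.

For $G_0\subset G$, let $\Delta(G_0)$ be the set of differences of consecutive elements of the sets $\mathsf L(B)$ with $\supp(B)\subset G_0$. If it is empty, then $G_0$ is called half-factorial. Let $\Delta_1(G)$ be the set of all $d\in\mathbb N$ such that, for each $k$, some $L\in\mathcal L(G)$ lies in one residue class modulo $d$ and contains a $k$-term arithmetic progression with difference $d$.

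\begin{lemma}\label{l1}
Let $G$ be a finite abelian group with $\mathsf D(G)\ge4$, and let $G'$ be an abelian group with $\mathcal L(G')=\mathcal L(G)$. Then $G'$ is finite, $\mathsf D(G')=\mathsf D(G)$, and $\Delta_1(G')=\Delta_1(G)$. If one of the two groups embeds in the other, then they are isomorphic.
\end{lemma}
\begin{proof}
See \cite{Ka}, \cite[Proposition 7.3.1]{GHK}, and \cite[Proposition 3.5 and Lemma 4.1]{Zh18b}.
\end{proof}

\begin{lemma}\label{l2}
Let $G$ have exponent $n$ and rank $r$, with $|G|\ge3$.
\begin{enumerate}
\item We have $\max\Delta_1(G)=\max\{n-2,r-1\}$ and
\[
 [1,r-1]\subset\Delta_1(G)\subset\big[1,\max\{r-1,\lfloor n/2\rfloor-1\}\big]\cup[n-r-1,n-2].
\]
\item Suppose that $n\ge\max\{6,r+2\}$. If $G_0\subset G$ is not half-factorial and $n-2$ divides $\min\Delta(G_0)$, then $\{g,-g\}\subset G_0$ for some $g$ of order $n$.
\end{enumerate}
\end{lemma}
\begin{proof}
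See \cite[Lemmas 2.3, 2.5 and 2.6]{Zh18b}. For Item 2, Lemma 2.5 there shows that $\min\Delta(G_0)=n-2$ and that some atom over $G_0$ has cross number less than one. By Lemma 2.6 there, this atom consists of two elements of order $n$.
\end{proof}

\begin{lemma}\label{l3}
There is an absolute constant $c_0$ such that every $G$ of rank $r\ge2$ satisfies
\[
 N_2(G)\le\mathsf D(G)-\exp(G)+1\le(c_0r\log_2r)^rN_2(G).
\]
\end{lemma}
\begin{proof}
The first inequality follows from $\mathsf D(G)\ge1+\sum_j(N_j(G)-1)$. Set $n=\exp(G)$ and $m=N_2(G)$. By Alon and Dubiner \cite{AD}, every sequence of at least $cm$ elements of $C_m^r$, where $c=(c_0r\log_2r)^r$, has a zero-sum subsequence of length $m$. Since $G/mG$ embeds in $C_m^r$, a sequence of length at least $n-m+cm$ over $G$ has $n/m$ disjoint nonempty subsequences with sums in $mG\cong C_{n/m}$. Some of these sums add up to zero.
\end{proof}

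\begin{lemma}\label{l4}
Any two partitions of a zero-sum sequence over $G$ into minimal zero-sum subsequences are joined by a chain of such partitions, in which each step replaces at most $\max\{2,\mathsf D(G)\}$ members by at most $\max\{2,\mathsf D(G)\}$ members.
\end{lemma}
\begin{proof}
This is the bound for the catenary degree in \cite[Theorem 3.4.10]{GHK}, with the terms of the sequence regarded as distinct primes.
\end{proof}

We say that a sequence \emph{covers} a subgroup $A$ if the set of its subsequence sums, including the empty sum, equals $A$.

\begin{lemma}\label{l5}
Let $\lambda$ be a sufficiently large integer, and suppose that $|G|\le2^\lambda$ and $\exp(G)\le e$. Every sequence of at least $\lambda^3e$ nonzero elements of $G$ has three disjoint subsequences that cover the same nonzero subgroup. In particular, $\mathsf D(G)\le\lambda^3e$.
\end{lemma}
\begin{proof}
Repeatedly remove an irredundant generating set of the subgroup generated by the remaining terms. Each set has at most $\lambda$ terms, so we obtain at least $\lambda^2e$ sets. They generate a descending chain of nonzero subgroups, which has at most $\lambda$ distinct members. Hence $\lambda e$ of the sets generate the same subgroup $A$. By Lev, Muzychuk and Pinchasi \cite{LMP}, the multiset union of more than $2\exp(A)\ln\log_2|A|$ generating sets of $A$ covers $A$. This gives the three subsequences. The first of them can be completed to a zero-sum sequence by terms of the second.
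\end{proof}

\section{The exponent and the rank}\label{s3}

In this section we show that a group with the same length sets as $G$ cannot have very large rank. The proof looks at the gap that follows the minimum of a length set. The choice of an extremal atom, which bounds its support, is borrowed from integer programming; compare \cite{ES}.

\begin{proposition}\label{p1}
Let $G$ be a finite abelian group of exponent $n\ge2\mathsf r(G)+4$, and let $G'$ be an abelian group with $\mathcal L(G')=\mathcal L(G)$. Then $\exp(G')=n$ and $\mathsf r(G')\le2\log_2|G|+5$.
\end{proposition}
\begin{proof}
Set $\ell=\log_2|G|$ and $k=\mathsf r(G')-1$. By Lemmas \ref{l1} and \ref{l2}.1, we have $\lfloor n/2\rfloor\notin\Delta_1(G')$ and $\max\Delta_1(G')=n-2$. Hence $k\le n/2-1$ and $\exp(G')=n$. We may assume that $k\ge3$.

Choose independent elements $g,e_1,\ldots,e_k\in G'$, where $\ord(g)=n$ and all $e_i$ have the same prime order $p$. Set
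\[
 e=\sum_{i=1}^ke_i,\qquad \Omega=\prod_{i=1}^ke_i^{p-1},\qquad U_\pm=(e\pm g)(\pm g)^{n-1}\Omega,\qquad L_\nu=\mathsf L\big((U_+U_-)^\nu\big).
\]
Both $U_+$ and $U_-$ are atoms, so $2\nu\in L_\nu$. The atoms $g(-g)$ and $e_i^p$ show that $\max L_\nu\ge\nu(n-1+k)$. We claim that every length other than $2\nu$ is at least $2\nu+k-2$.

In a factorization, every atom other than the $e_i^p$ contains all $e_i$ with the same multiplicity, which is at most $p-1$. If each $e_i^p$ occurs $x\ge1$ times, then the length is at least $kx+2\nu-2x$. If no $e_i^p$ occurs, then at least $2\nu$ atoms contain $e_1$. Each of them contains one of the $2\nu$ terms $e\pm g$. So there are exactly $2\nu$ of them, each equal to $U_\pm$ or to $(e\pm g)(\mp g)\Omega$. Suppose that the second form occurs $j\ge1$ times. The remaining sequence over $\{g,-g\}$ has length $j(n-2)$, and the multiplicity of $g$ in it is congruent to $-j$ modulo $n$. It therefore contributes at least $\max\{n-j,\,j(n-2)/n\}\ge n/2-1\ge k$ atoms. This proves the claim.

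Call an atom $V$ over $G$ \emph{stable} if, for every $j$, each length of $V^j$ other than $j$ is at least $j+k-2$. Realize $L_\nu$ over $G$ by a product of $2\nu$ atoms $V_i$. Then
\[
 \nu(n+2)\le\max L_\nu\le\sum_{i=1}^{2\nu}\max\{1,|V_i|/2\}.
\]
So some atom of length greater than $n$ occurs with unbounded multiplicity as $\nu\to\infty$, and this atom is stable. Choose a stable atom $V$ with $|V|$ maximal and, subject to this, with $\sum_h\mathsf v_h(V)^2$ maximal. If $V^2=V'V''$ with atoms $V'$ and $V''$, then both are stable, and strict convexity gives $V'=V''=V$.

Suppose that $|\supp(V)|>\ell+1$. Among $\lfloor\ell\rfloor+1$ distinct terms of $V$ there are two different subsets with the same sum. After removing their intersection we obtain disjoint subsequences $X$ and $Y$, both nonempty because $V$ is an atom. The sequences $VX^{-1}Y$ and $VY^{-1}X$ differ from $V$, and they are products of at most $|Y|$ and at most $|X|$ atoms. Thus $V^2$ has a length between $3$ and $\ell+1$, whence $k\le\ell+1$.

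Now suppose that $|\supp(V)|\le\ell+1$. Factoring $V^n$ into atoms $h^{\ord(h)}$ gives a length at least $|V|>n$. Let $j\ge2$ be minimal such that $V^j=W_1\cdots W_m$ with atoms $W_i$ and $m>j$. Minimize $\sum\xi_i$ over all real $\xi_i$ with
\[
 0\le\xi_i\le1\qquad\text{and}\qquad\sum_i\xi_i\mathsf v_h(W_i)=\mathsf v_h(V)\quad\text{for all }h\in\supp(V).
\]
The choice $\xi_i=1/j$ is admissible, and an optimal vertex has at most $\ell+1$ fractional coordinates. So it has at most $m/j+\ell+1$ nonzero coordinates. The product of the other $W_i$ divides $V^{j-1}$, whence $m-m/j-\ell-1\le j-1$. It follows that $k-2\le m-j\le2(\ell+1)$.
\end{proof}

\section{Length sets with difference \texorpdfstring{$\exp(G)-2$}{exp(G)-2}}\label{s4}

We now state our second main result.

\begin{theorem}\label{t2}
There is an absolute constant $\lambda_0$ with the following property. Let $\lambda\ge\lambda_0$ and $t\ge1$ be integers. Let $K$ and $K'$ be abelian groups of order at most $2^\lambda$ whose exponents divide $n$ and are at most $E$. Suppose that $n\ge E\lambda^{11(t+1)}$ and that
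\[
 N_j(K)=N_j(K')\quad\text{for }j<t,\qquad N_t(K)>\max\{N_t(K'),2\}.
\]
Then $\mathcal L(K\oplus C_n)\not\subset\mathcal L(K'\oplus C_n)$.
\end{theorem}

Throughout Sections \ref{s4} and \ref{s5} we keep these hypotheses, set $G=K\oplus C_n$ and $G'=K'\oplus C_n$, and assume for a contradiction that $\mathcal L(G)\subset\mathcal L(G')$. In this section we construct length sets over $G$ and analyse their realizations over $G'$. The outcome is Proposition \ref{p2}.

All implied constants are absolute, and $\lambda$ is large compared with them. Write $N_j=N_j(K)$, so that $N_j\ge3$ for $j\le t$. Note that $t\le\lambda$. Set
\[
 d=n-2,\qquad R=\lambda^3,\qquad M=\lambda^9,\qquad b=2\lambda ME.
\]
Lemma \ref{l5} gives $\mathsf D(K')\le b$. For $j\in[1,t]$, choose a multiple $u_j$ of $N_j$ between $E\lambda^{11j}$ and $2E\lambda^{11j}$. For $\kappa\in\mathbb Z^t$, set
\[
 \kappa\cdot u=\sum_{j=1}^t\kappa_ju_j,\qquad \omega(\kappa)=\sum_{j=1}^t\max\{\kappa_j,0\}(N_j-1),
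\]
and let $\mathbf 1=(1,\ldots,1)$. If the entries of $\kappa$ are $O(M)$, then $\kappa\cdot u=O(n/\lambda^2)$. For such $\kappa$ and for $q\in\mathbb Z$, the growth of $b,u_1,\ldots,u_t,n$ shows that
\begin{equation}\label{e1}
 qd+\kappa\cdot u=O(b)\quad\text{or}\quad qn+\kappa\cdot u=O(b)\qquad\Longrightarrow\qquad q=0\text{ and }\kappa=0.
\end{equation}
Let $\mathcal E$ be the set of all integers
\begin{equation}\label{e2}
 qd+\kappa\cdot u+\delta\qquad\text{with}\quad q\in\mathbb N_0,\quad\kappa\in[-M,M]^t,\quad2\omega(\kappa)\le\delta\le b,
\end{equation}
where we require $\delta=0$ if $q=0$ and $\kappa=0$. By \eqref{e1} this representation is unique, and we call $\kappa$ the \emph{label} of the integer. The only element of $\mathcal E$ of size $O(b)$ is zero.

\begin{lemma}\label{l6}
For every $\nu\in\mathbb N$ there is an $L_\nu\in\mathcal L(G)$ such that $\max L_\nu-L_\nu$ is a subset of $\mathcal E$ containing $\nu d$, $d-M\mathbf 1\cdot u$, and an element with label $M\mathbf 1$.
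\end{lemma}
\begin{proof}
Choose independent elements $g,e_1,\ldots,e_t\in G$ of orders $n,N_1,\ldots,N_t$. Set $w_j=u_j+N_j$ and $h_j=e_j+(w_j/N_j)g$, so that $N_jh_j=w_jg$. Let $L_\nu$ be the length set of
\[
 \big(g(-g)\big)^{\nu n}\prod_{j=1}^t\big(h_j(-h_j)\big)^{MN_j}.
\]
The defect of a factorization is the sum of $(|W|-2)/2$ over its atoms $W$. We write $h^{-v}$ for $(-h)^v$ in this proof. An atom with $|W|>2$ has the form
\[
 W=g^v\prod_jh_j^{c_jN_j}\qquad\text{with}\quad c\in[-M,M]^t,\quad|v|\le n,\quad v+c\cdot w\in\{0,n,-n\}.
\]
Call $W$ short if $v+c\cdot w=0$, and long otherwise. Choose $c'\in\{c,-c\}$ with $c'\cdot w>0$ if $W$ is short and $c'\cdot w\le0$ if $W$ is long. Then $|v|$ equals $c'\cdot w$ or $n+c'\cdot w$, respectively, and hence
\[
 |W|-2=c'\cdot u+2\sum_j\max\{c'_j,0\}N_j+\begin{cases}-2,&W\text{ short},\\ d,&W\text{ long}.\end{cases}
\]
Over all these atoms we have $\sum v=0$, $\sum c=0$, and $\sum|c_j|\le2M$ for each $j$. So the number of long atoms is even, say $2q$, and $\sum c'=2\kappa$ with $\kappa\in[-M,M]^t$. The defect is $qd+\kappa\cdot u+\delta$, where $\delta$ is $\sum_W\sum_j\max\{c'_j,0\}N_j$ minus the number of short atoms. Each short atom has some $c'_j>0$, whence
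\[
 2\omega(\kappa)\le\sum_W\omega(c')\le\delta\le2tME\le b.
\]
Each short atom also has $c'\cdot u>0$, by \eqref{e1}. Thus $q=0$ and $\kappa=0$ force $\delta=0$, and the defect lies in $\mathcal E$.

The three stated defects arise from the following atoms, together with their negatives and with atoms of length two: $\nu$ copies of $g^n$; the single atom $g^{n-M\mathbf 1\cdot w}\prod_jh_j^{MN_j}$; and $M$ copies of each $(-g)^{w_j}h_j^{N_j}$.
\end{proof}

\begin{lemma}\label{l7}
There are a zero-sum sequence $B_0$ over $G'$ and an element $g\in G'$ of order $n$ with the following property. For every $j\in\mathbb N_0$, the defects of $B_0(g(-g))^j$ lie in $\mathcal E$, and they include $d-M\mathbf 1\cdot u$ and an element with label $M\mathbf 1$.
\end{lemma}
\begin{proof}
Realize each $L_\nu$ by a sequence $A_\nu$ over $G'$, and fix a longest factorization of $A_\nu$. After passing to an infinite set of indices $\nu$, the multiplicity of each atom in these factorizations is constant or strictly increasing. Let $G_0$ be the union of the supports of the atoms of the second kind, and let $B_0$ be the first $A_\nu$. If $P$ is a product of atoms of the second kind, then $B_0P$ is the product of some of the atoms in a longest factorization of some $A_\nu$. Hence the defects of $P$ and of $B_0P$ lie in $\mathcal E$, and $\max\mathsf L(B_0P)=\max\mathsf L(B_0)+\max\mathsf L(P)$.

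In any factorization of $A_\nu$, at most $|B_0|$ atoms meet $B_0$, and the others are atoms over $G_0$. Since $\max L_\nu-\min L_\nu$ is unbounded, $G_0$ is not half-factorial. Every zero-sum sequence over $G_0$ divides some $P$, so $\mathcal E$ contains arbitrarily long progressions with difference $\min\Delta(G_0)$. All elements of $\mathcal E$ lie within $d/10$ of $d\mathbb Z$, whence $d\mid\min\Delta(G_0)$. By Lemma \ref{l2}.2, we have $\{g,-g\}\subset G_0$ for some $g$ of order $n$.

Choose $P$ divisible by $(g(-g))^j$. Deleting one factor $g(-g)$ lowers the maximal length by one or two, and two is impossible because $1\notin\mathcal E$. By induction, some longest factorization of $P$ contains $j$ copies of $g(-g)$. Thus $B_0(g(-g))^j$ has maximal length $\max\mathsf L(B_0)+j$, and its defects lie in $\mathcal E$.
\end{proof}

Fix $B=B_0(g(-g))^j$ with $j=n|B_0|$, and identify $G'/\langle g\rangle$ with $K'$. A \emph{block} is a subsequence of $B$ with sum in $\langle g\rangle$. A \emph{partition} of a block will mean a partition into minimal nonempty blocks. The \emph{value} of a minimal block $Y$ is the integer $a(Y)$ with $\sigma(Y)=a(Y)g$ and $-n/2<a(Y)\le n/2$. We call $Y$ \emph{heavy} if $|a(Y)|\ge2$. Replacing $g$ by $-g$ if necessary, we assume that some partition $\mathcal P_0$ of $B$ has at least as many members of value $1$ as of value $-1$.

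Every factorization of $B$ can be refined to a partition. Each of its atoms is then a member of value $0$, or a \emph{pair} of members of values $1$ and $-1$, or a product of heavy members and at most $n$ members of one common value $\pm1$.

\begin{lemma}\label{l8}
One can assign to each minimal block $Y$ a vector $\kappa(Y)\in\mathbb Z^t$, equal to zero unless $Y$ is heavy, such that the following hold.
\begin{enumerate}
\item Each partition of $B$ has $O(b)$ heavy members, and the sum of $|a(Y)-\kappa(Y)\cdot u|$ over them is $O(b)$.
\item For a block $Z$, the sums $a(Z)=\sum a(Y)$ and $\kappa(Z)=\sum\kappa(Y)$ over a partition of $Z$ do not depend on the partition. If one partition of $Z$ has $O(b)$ members, then so does every partition of $Z$.
\item Consider a factorization of $B$, refined to a partition. Each of its atoms $A$ has $a(A)\in\{0,n,-n\}$. Let $q$ be the number of atoms with $a(A)=-n$, and let $Z$ be the product of the heavy members that share an atom with a member of value $-1$. Then the defect is $qd+\kappa(Z)\cdot u+O(b)$.
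\item We have $\kappa(Z)\in[-M,M]^t$ for every block $Z$, and $\kappa(B)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal P$ be a partition of $B$ and $\mathcal Y$ a set of its heavy members. Complete each member of $\mathcal Y$ to an atom with copies of $-g$, and each other heavy member with copies of $g$. Group the remaining members of value $\pm1$ into pairs and $n$-tuples. This gives a factorization $z(\mathcal P,\mathcal Y)$. For a heavy block $Y$ of value $a>0$, we have
\[
 \big(Yg^{n-a}\big)\cdot(-g)^n\cdot\big(g(-g)\big)^a=\big(Y(-g)^a\big)\cdot\big(g(-g)\big)^n,
\]
and symmetrically for $a<0$. Hence
\[
 |z(\mathcal P,\emptyset)|-|z(\mathcal P,\mathcal Y)|\equiv\sum_{Y\in\mathcal Y}\big(a(Y)-\sgn a(Y)\big)\pmod d.
\]
By \eqref{e2}, the right side is congruent to $\kappa\cdot u+\delta$ with $\kappa\in[-2M,2M]^t$ and $|\delta|\le b$. For $\mathcal Y=\{Y\}$ this defines $\kappa(Y)$ and $\delta(Y)$, not both zero, with $a(Y)-\sgn a(Y)=\kappa(Y)\cdot u+\delta(Y)$. By \eqref{e1} and induction on $|\mathcal Y|$, we obtain
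\[
 \sum_{Y\in\mathcal Y}\kappa(Y)\in[-2M,2M]^t\qquad\text{and}\qquad\Big|\sum_{Y\in\mathcal Y}\delta(Y)\Big|\le b\qquad\text{for every }\mathcal Y.
\]
Thus $\sum_{Y,j}|\kappa_j(Y)|\le4tM$ and $\sum_Y|\delta(Y)|\le2b$, which proves Item 1. In particular, the values of any set of heavy members add up to $O(n/\lambda^2)$, and so $a(A)\in\{0,n,-n\}$ for each atom $A$.

In one step of Lemma \ref{l4}, applied over $K'$, the sum of the values changes by a multiple of $n$. This change also equals $\kappa\cdot u+O(b)$, where $\kappa$ is the change of $\sum\kappa(Y)$. By \eqref{e1} both changes vanish, which proves the first part of Item 2.

Write $a(B)=q_0n$, and let $p(\mathcal P)$ be the number of members of $\mathcal P$ of value $0$ or $-1$. Let $z$ be a factorization refined by $\mathcal P$, with $q$ and $Z$ as in Item 3. Exactly $qn+a(Z)$ members of value $-1$ lie outside pairs. There are $2q+q_0$ atoms with $a(A)\ne0$, and $O(b)$ atoms contain a heavy member. Therefore
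\begin{equation}\label{e3}
 |z|=p(\mathcal P)+q_0-qd-\kappa(Z)\cdot u+O(b).
\end{equation}
Applying this to $z(\mathcal P,\emptyset)$, we see that $\max\mathsf L(B)-q_0-p(\mathcal P)$ has the form $q'd+\kappa'\cdot u+O(b)$ with $q'\in\mathbb Z$ and $\kappa'\in[-M,M]^t$. One step of Lemma \ref{l4} changes $p(\mathcal P)$ by at most $b$, so by \eqref{e1} it changes neither $q'$ nor $\kappa'$. Hence $p(\mathcal P)=p(\mathcal P_0)+O(b)$ for all $\mathcal P$.

Fixing a partition of the complement, we see that the number of members of value $0$ or $-1$ is determined up to $O(b)$ for every block $Z'$. So is the number of members of value $1$ minus the number of members of value $-1$, which equals $a(Z')-\kappa(Z')\cdot u+O(b)$. This completes the proof of Item 2.

Since $qn+a(Z)\ge0$, formula \eqref{e3} gives $\max\mathsf L(B)\le p(\mathcal P_0)+q_0+O(b)$. In $\mathcal P_0$ we can put all members of value $-1$ into pairs. This leaves $q_0n+O(n/\lambda^2)$ members of value $1$. So $q_0\ge0$ and $\max\mathsf L(B)\ge p(\mathcal P_0)+q_0-1$. Item 3 now follows from \eqref{e3}.

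By Item 3, the defect of $z(\mathcal P,\mathcal Y)$ has label $\sum_{Y\in\mathcal Y}\kappa(Y)$. This proves the first part of Item 4. By Lemma \ref{l7} and Item 3, there are blocks with $\kappa=M\mathbf 1$ and with $\kappa=-M\mathbf 1$. Their complements show that $\kappa(B)\mp M\mathbf 1\in[-M,M]^t$, whence $\kappa(B)=0$.
\end{proof}

For elements $x_1,\ldots,x_s\in G'$ and $I\subset[1,s]$, we write $x_I=\sum_{i\in I}x_i$. We call $I$ \emph{balanced} if $x_I\in\langle g\rangle$.

\begin{proposition}\label{p2}
There are $x_1,\ldots,x_s\in G'$ with the following properties.
\begin{enumerate}
\item For every balanced $I$, we have $x_I=(\kappa(I)\cdot u)g$ with $\kappa(I)\in[0,M]^t$. The set $[1,s]$ is balanced, and $\kappa([1,s])=M\mathbf 1$.
\item If $I$ is balanced and $1\le|I|\le b$, then $|I|>\omega(\kappa(I))$.
\item If $I$ and $J$ are balanced and $|I|,|J|\le b$, then $|I\setminus J|\ge\omega(\kappa(I)-\kappa(J))$.
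\end{enumerate}
\end{proposition}
\begin{proof}
Take a factorization of $B$ with defect $d-M\mathbf 1\cdot u$, refined to a partition. In Lemma \ref{l8}.3 we then have $q=1$ and $\kappa(Z)=-M\mathbf 1$. By Lemma \ref{l8}.4, the members of $Z$ have $\kappa(Y)\le0$ and all other members have $\kappa(Y)\ge0$, coordinatewise. Let $A$ be an atom with $a(A)=0$. The values of its heavy members have a nonnegative sum if these members lie in $Z$, and a nonpositive sum otherwise. In both cases Lemma \ref{l8}.1 forces $\kappa(A)=0$.

Let $T'$ be the unique atom with $a(T')=-n$. From the product of the $q_0+1$ atoms with $a(A)=n$, split off $q_0$ atoms consisting of $n$ members of value $1$ each, and call the rest $T$. Since $\kappa(B)=0$, we have
\[
 a(T)=-a(T')=n\qquad\text{and}\qquad\kappa(T)=-\kappa(T')=M\mathbf 1.
\]
So $T$ and $T'$ contain $n-M\mathbf 1\cdot u+O(b)$ members of value $1$ and $-1$, respectively, and $O(b)$ other members. Form as many pairs as possible, and factor the remainder arbitrarily. This gives $TT'=W_1\cdots W_s$ with $s\ge n-M\mathbf 1\cdot u-O(b)$. The resulting factorization of $B$ has defect $n-M\mathbf 1\cdot u-s$. Being an element of $\mathcal E$ of size $O(b)$, this defect is zero. Thus the $W_i$ belong to a longest factorization, and
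\begin{equation}\label{e4}
 s=n-M\mathbf 1\cdot u.
\end{equation}
The remainder has a partition with $O(b)$ members. By Lemma \ref{l8}, a block $Y$ that divides a product of at most $2b$ of the $W_i$ therefore has $O(b)$ members in each of its partitions, and it satisfies $a(Y)=\kappa(Y)\cdot u+O(b)$. In particular, \eqref{e1} gives $a(W_i)=0$ and $\kappa(W_i)=0$.

Write $W_i=T_iT_i'$ with $T=\prod T_i$ and $T'=\prod T_i'$. Set $T_I=\prod_{i\in I}T_i$ and $T'_I=\prod_{i\in I}T'_i$. Suppose that $I$ and $J$ are disjoint, that $|I|,|J|\le b$, and that $Y=T_IT'_J$ is a block. Set $a=a(Y)$. We claim that
\begin{equation}\label{e5}
 |I|+|J|+a\ge\kappa(Y)\cdot u+2\omega(\kappa(Y)),\qquad\text{with strict inequality if }a>0.
\end{equation}
If $a=0$, then $\kappa(Y)=0$ and there is nothing to prove. Otherwise let $v\in[1,n-1]$ be congruent to $a$ modulo $n$, and use the identity
\[
 \big(g(-g)\big)^v\prod_{i\in I\cup J}W_i=\big(T_IT_J'(-g)^v\big)\big(T'_IT_Jg^v\big).
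\]
Factor the two sequences on the right, into $\theta$ atoms altogether. Each of these atoms contains a nonempty block dividing $\prod_{i\in I\cup J}W_i$, so $2\le\theta=O(b)$. We obtain a factorization of $B(g(-g))^v$ with defect $|I|+|J|+v-\theta$. This equals $|I|+|J|+a-\theta$ if $a>0$, and $d+|I|+|J|+a+2-\theta$ if $a<0$. Its label is $\kappa(Y)$, so \eqref{e5} follows from \eqref{e2}.

Set $x_i=\sigma(T_i)-g$. Then $I$ is balanced if and only if $T_I$ is a block, and in that case we set $\kappa(I)=\kappa(T_I)$. Lemma \ref{l8}.4, applied to $T_I$ and to its complement in $T$, gives $\kappa(I)\in[0,M]^t$. A minimal nonempty balanced set $I$ has at most $b$ elements, so \eqref{e5} for $Y=T'_I$ yields
\[
 |I|+\kappa(I)\cdot u-a(T_I)\ge0.
\]
The left side is additive in $I$, and it vanishes for $I=[1,s]$ by \eqref{e4}. Every balanced set and its complement are disjoint unions of minimal ones. Hence
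\begin{equation}\label{e6}
 a(T_I)=|I|+\kappa(I)\cdot u\qquad\text{for every balanced }I,
\end{equation}
which proves Item 1. Item 2 follows from \eqref{e5} and \eqref{e6} with $Y=T_I$. For Item 3, take $Y=T_{I\setminus J}T'_{J\setminus I}$. Then $\kappa(Y)=\kappa(I)-\kappa(J)$ and $a(Y)=|I|-|J|+\kappa(Y)\cdot u$, so \eqref{e5} becomes $2|I\setminus J|\ge2\omega(\kappa(Y))$.
\end{proof}

\section{From labels to characters}\label{s5}

In this section we complete the proof of Theorem \ref{t2}. We first extend the labels of Proposition \ref{p2} from balanced sets to single indices. The fractional parts of the extension form a homomorphism, whose image we then compare with $K'$. A bar denotes the image in $K'=G'/\langle g\rangle$.

\begin{lemma}\label{l9}
There are a subgroup $A\subset K'$, a homomorphism $\chi\colon A\to(\mathbb Q/\mathbb Z)^t$, and a map $y$ from $S=\{i\in[1,s]:\bar x_i\in A\}$ to $\mathbb Q^t$ with the following properties.
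\begin{enumerate}
\item Fewer than $R\exp(K'/A)$ indices lie outside $S$.
\item We have $y(i)+\mathbb Z^t=\chi(\bar x_i)$ for all $i\in S$.
\item For every balanced $I\subset S$, the sum $y(I)=\sum_{i\in I}y(i)$ equals $\kappa(I)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be a maximal subgroup that is covered by three disjoint subsequences of $\bar x_1\cdots\bar x_s$, and let $I_1,I_2,I_3$ be their index sets. If Item 1 failed, then Lemma \ref{l5}, applied in $K'/A$ to the terms outside $A$, would give a larger such subgroup.

For $h,h'\in G'$, write $h\approx h'$ if $h-h'=(\kappa\cdot u)g$ for some $\kappa\in\mathbb Z^t$ with entries $O(M)$. By \eqref{e1}, this $\kappa$ is unique. For $\alpha\in A$ and $m\in[1,3]$, choose $J\subset I_m$ with $\bar x_J=\alpha$ and set $c_m(\alpha)=x_J$, where $c_m(0)=0$. Proposition \ref{p2}.1 gives
\[
 c_m(\alpha)+c_{m'}(-\alpha)\approx0\quad(m\ne m'),\qquad c_1(\alpha)+c_2(\beta)+c_3(-\alpha-\beta)\approx0.
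\]
Hence $c_1(\alpha)\approx c_2(\alpha)\approx c_3(\alpha)$, and
\[
 c_1(\alpha)+c_1(\beta)-c_1(\alpha+\beta)=(\gamma(\alpha,\beta)\cdot u)g
\]
for a vector $\gamma(\alpha,\beta)\in\mathbb Z^t$ with entries $O(M)$. For $I\subset S$, we can complete $I\cap I_1$ to a balanced set inside $I_2$, and $I\setminus I_1$ inside $I_1$. It follows that $x_I=c_1(\bar x_I)+(\mu(I)\cdot u)g$, where $\mu(I)\in\mathbb Z^t$ has entries $O(M)$. By uniqueness, for disjoint $I,J\subset S$ and $\alpha,\beta,\beta'\in A$ we have
\begin{align*}
 \mu(I\cup J)&=\mu(I)+\mu(J)+\gamma(\bar x_I,\bar x_J),\\
 \gamma(\alpha,\beta)+\gamma(\alpha+\beta,\beta')&=\gamma(\beta,\beta')+\gamma(\alpha,\beta+\beta').
\end{align*}
We apply the usual averaging of a cocycle. Let $f(\alpha)=|A|^{-1}\sum_\beta\gamma(\alpha,\beta)$. Averaging the second identity over $\beta'$ gives $\gamma(\alpha,\beta)=f(\alpha)+f(\beta)-f(\alpha+\beta)$. So $\chi=f+\mathbb Z^t$ is a homomorphism, and $y(I)=\mu(I)+f(\bar x_I)$ is additive in $I$. Since $f(0)=0$, Items 2 and 3 follow.
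\end{proof}

\begin{proof}[Proof of Theorem \ref{t2}]
We keep the notation of Lemma \ref{l9}. Let $\varepsilon_1,\ldots,\varepsilon_t$ be the standard basis of $\mathbb Q^t$, and let $y_l$ and $\chi_l$ be the coordinates of $y$ and $\chi$. We prove the following by induction on $j\in[1,t]$.
\begin{itemize}
\item[$(\ast_j)$] We have $N_j(K')=N_j$. Moreover, there is a nonempty balanced set $Z_j\subset S$ with $|Z_j|\le RN_j$ such that $y(i)=\varepsilon_j/N_j$ for all $i\in Z_j$, and such that $(\bar x_i)_{i\in Z_j}$ covers a subgroup $F_j$.
\end{itemize}
Since $(\ast_t)$ contradicts our hypothesis, this will prove the theorem. Suppose that $(\ast_l)$ holds for all $l<j$. Set $F=\sum_{l<j}F_l$, $Z=\bigcup_{l<j}Z_l$, and $e=\exp(K'/F)$.

\smallskip
\emph{Step 1: denominators.} Let $\chi'=(\chi_1,\ldots,\chi_{j-1})$. Choose one index from each $Z_l$ with $l<j$. The corresponding elements generate a subgroup of $F$ whose image under $\chi'$ is $\bigoplus_{l<j}N_l^{-1}\mathbb Z/\mathbb Z$. This image has order $N_1\cdots N_{j-1}$, the largest possible for a subquotient of $K'$ with $j-1$ generators. So it equals $\chi'(A)$. Adjoining to the chosen elements an element of order $e$ modulo $F$ shows that
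\[
 e\le N_j(K')\le N_j.
\]
The same argument in the dual group of $A$, applied to $\langle\chi_1,\ldots,\chi_{j-1}\rangle$, gives $\exp(\ker\chi')\le N_j$. Finally, $\chi_l$ vanishes on $F$ for $l\ge j$. Hence, for all $i\in S$,
\begin{equation}\label{e7}
 N_ly_l(i)\in\mathbb Z\quad\text{for }l<j,\qquad e\,y_l(i)\in\mathbb Z\quad\text{for }l\ge j.
\end{equation}

Call a set $I\subset[1,s]\setminus Z$ \emph{closed} if $\bar x_I\in F$. For a closed set $I$ we choose subsets $J_l\subset Z_l$ such that $\hat I=I\cup\bigcup_{l<j}J_l$ is balanced. By Lemma \ref{l5}, every subset of $[1,s]\setminus Z$ becomes closed after deleting fewer than $RN_j$ elements.

\smallskip
\emph{Step 2: the set $P=\{i\in S:y_j(i)>0\}$ has at least $MN_j/2$ elements.} Suppose not. Fewer than $RN_j$ indices lie outside $S$, because $F\subset A$. Delete fewer than $RN_j$ elements from $S\setminus(P\cup Z)$ to make it closed, and let $I$ be the complement of the resulting set in $[1,s]\setminus Z$. Then $I$ is closed, and $|I|<(M/2+2R)N_j$. The complement of $\hat I$ is a balanced subset of $S\setminus P$, so $\kappa_j(\hat I)\ge M$. Since $\kappa_j(Z)=0$ and $|\hat I|,|Z|\le b$, Proposition \ref{p2}.3 gives
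\[
 |I|=|\hat I\setminus Z|\ge M(N_j-1)\ge\tfrac23MN_j,
\]
a contradiction.

\smallskip
\emph{Step 3: at least $RN_j$ indices $i\in P$ satisfy $y(i)=\varepsilon_j/e$.} Let $I\subset P$ be closed with $|I|\le2R^2N_j$. We claim that
\begin{align}
 y_l(I)&\ge0&&\text{for }l\ge j,\label{e8}\\
 (N_l-1)y_l(I)&\ge-R&&\text{for }l<j,\label{e9}\\
 \sum_{l=1}^t(N_l-1)y_l(I)&\le|I|+tR.\label{e10}
\end{align}
Indeed, $\kappa(\hat I)=y(I)+\sum_{l<j}|J_l|\varepsilon_l/N_l$, so \eqref{e8} follows from $\kappa(\hat I)\ge0$. For $l<j$, Proposition \ref{p2}.3 applied to $Z_l$ and $\hat I$ gives
\[
 |Z_l\setminus J_l|\ge(N_l-1)\Big(\frac{|Z_l\setminus J_l|}{N_l}-y_l(I)\Big).
\]
Since $|Z_l|\le RN_l$, this yields \eqref{e9}. In the same way, Proposition \ref{p2}.2 applied to $\hat I$ yields \eqref{e10}.

Any $2R^2N_j$ indices of $P$ contain a closed set of size at least $R^2N_j$. By \eqref{e7}, \eqref{e8} and \eqref{e9}, it follows that for each $l$ fewer than $2R^2N_j$ indices of $P$ have $y_l(i)<0$. Next, consider $i\in P$ with $y(i)\ge0$ and $y(i)\ne\varepsilon_j/e$. Since $e\le N_j$ and all $N_l\ge3$, we infer from \eqref{e7} that
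\[
 \sum_{l=1}^t(N_l-1)y_l(i)\ge\frac{N_j-1}{N_j}+\frac2{N_j}=1+\frac1{N_j}.
\]
As $R>t$, inequality \eqref{e10} shows that there are fewer than $2R^2N_j$ such indices. The assertion follows from Step 2, because $M/2-2(t+1)R^2\ge R$.

\smallskip
\emph{Step 4: conclusion.} Choose $RN_j$ indices with $y(i)=\varepsilon_j/e$. The corresponding $\bar x_i$ lie in $\ker\chi'$, which has exponent at most $N_j$. By Lemma \ref{l5}, these indices contain a nonempty balanced set $I$. Proposition \ref{p2}.2 gives $|I|>(N_j-1)|I|/e$, whence $e\ge N_j$. By Step 1, we obtain $e=N_j(K')=N_j$. In particular, the chosen $\bar x_i$ are nonzero. By Lemma \ref{l5}, two disjoint sets of the chosen indices cover the same nonzero subgroup $F_j$. Completing the first to a balanced set $Z_j$ by indices of the second, we obtain $(\ast_j)$.
\end{proof}

\section{Proof of the characterization theorem}\label{s6}

\begin{proof}[Proof of Theorem \ref{t1}]
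Set $n=n_r$ and $\ell=\log_2|G|$, so that $\ell\ge r\ge2$. The hypothesis gives $n\ge2^{Cr}$ and hence $\ell\ge Cr$. By choosing $C\ge25$ large, we may therefore assume that $\ell$ exceeds any given absolute constant and that $n\ge2r+4$.

By Lemma \ref{l1} and Proposition \ref{p1}, we can write $G\cong K\oplus C_n$ and $G'\cong K'\oplus C_n$, where the exponents of $K$ and $K'$ divide $n$ and $\mathsf r(K')\le3\ell$. Both $K$ and $K'$ have order at most $2^\lambda$, where $\lambda=\lceil3\ell^2\rceil$. Since $\mathsf D(G')=\mathsf D(G)$, Lemma \ref{l3} shows that both have exponent at most $E=\ell^{2r}n_{r-1}$.

Assume that $K\not\cong K'$, and let $t$ be the first index with $N_t(K)\ne N_t(K')$. If one of these two numbers is $1$, then one of $G$ and $G'$ embeds in the other, contrary to Lemma \ref{l1}. Hence $t\le r-1$, and the larger of the two numbers is at least three. Moreover,
\[
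 E\lambda^{11(t+1)}\le n_{r-1}\ell^{2r}(4\ell^2)^{11r}\le n_{r-1}\ell^{25r}\le n.
\]
Theorem \ref{t2}, with $K$ and $K'$ interchanged if necessary, now gives $\mathcal L(G)\ne\mathcal L(G')$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c1}]
The groups in question correspond to chains $n_1\mid\cdots\mid n_r\le x$ of positive integers. Setting $k_1=n_1$ and $k_i=n_i/n_{i-1}$, we identify them with the tuples $(k_1,\ldots,k_r)\in\mathbb N^r$ with product at most $x$. Their number has order of magnitude $x(\log x)^{r-1}$. Let $X=(r\log_2x)^{Cr}$. A group with $k_r\ge X$ is characterized by its length sets, by Theorem \ref{t1} or, if it is cyclic, by \cite[Theorem 7.3.3]{GHK}. The number of the remaining groups is
\[
 O_r\Big(\sum_{k\le X}\frac xk(\log x)^{r-2}\Big)=O_r\big(x(\log x)^{r-2}\log\log x\big).\qedhere
\]
\end{proof}

\section{Concluding remarks and open problems}\label{s7}

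The proof of Theorem \ref{t1} shows that $C=25$ is admissible apart from finitely many groups. We have not tried to optimize this value. Three questions are left open.

\medskip\noindent\textbf{1. Groups without a dominant factor.}
Is it true that, for every $r$, all but finitely many groups of rank $r$ are characterized by their length sets? By Theorem \ref{t1}, only the groups in which $n_r/n_{r-1}$ is at most a power of $\log n_r$ remain. For these it is natural to replace $\{g,-g\}$ by a set $\{g_1,\ldots,g_k,-g_1-\cdots-g_k\}$. A block then has up to $k+1$ completions to an atom. Our proof that $\kappa(B)=0$ uses the symmetry between exactly two completions, and we have no substitute for it.

\medskip\noindent\textbf{2. The dependence on the rank.}
The exponent $Cr$ arises because each cyclic factor of $K$ needs its own scale $u_j$. Can the hypothesis of Theorem \ref{t1} be weakened to $n_r/n_{r-1}\ge(\log_2|G|)^C$?

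\medskip\noindent\textbf{3. Inclusions.}
Theorem \ref{t2} bears on the comparison of systems of length sets studied in \cite{GS20}. Suppose that $n$ is as large as that theorem requires for $t=\mathsf r(K)$. Does $\mathcal L(K\oplus C_n)\subset\mathcal L(K'\oplus C_n)$ then imply that $K$ embeds in $K'$?

\end{document}
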